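\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Fredholm Functors and Polyfolds:\\ A Short Proof of the Perturbation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and Statement of Results}

This paper concerns the third part \cite{HWZ3} of the general Fredholm theory of Hofer, Wysocki and Zehnder. The first two parts \cite{HWZ1,HWZ2} introduce M-polyfolds and prove an implicit function theorem on them. The third part adds local symmetries. Its central result says that a small multivalued perturbation turns the compact solution set of a polyfold Fredholm section into a compact branched suborbifold, over which differential forms can be integrated. We give a short proof of this result. The perturbation is written down on the whole polyfold by one formula, starting from sections which need not respect any symmetry.

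\subsection{Background}

We use the vocabulary of \cite{HWZ1,HWZ2,HWZ3} and recall the definitions which enter the argument. No result of \cite{HWZ3} is used. The perturbation theorem will be deduced from Sard's theorem and from the local theory of Fredholm sections over M-polyfolds. The latter is stated as Theorem \ref{local} and involves neither symmetries nor genericity.

Multivalued perturbations go back to Fukaya and Ono \cite{FO}, and their description by weight functions to Cieliebak, Mundet i Riera and Salamon \cite{CRS}. In \cite{HWZ3} the perturbation is assembled from local pieces. Near a solution one constructs a chart with an action of the isotropy group, chooses sections all of whose translates fill the cokernels, adds more sections for the corners, and passes to the orbit under the group. A structure theorem for the morphisms near the frontier of the chart is then used to extend this orbit to a global multisection. Finally, finitely many such multisections are convolved. Chapter 15 of the monograph \cite{Book} also works with symmetrized local pieces.

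McDuff and Wehrheim \cite{MW} obtain a global finite dimensional family of perturbations, each of which is the orbit of one section under a product of isotropy groups. To do so they first replace the given groupoid by a new one, built from a reduced cover. Their perturbations carry extra structure intended for extension problems at the boundary, which we do not consider.

In the proof below the groupoid is left as it is, and formula \eqref{formula} replaces the symmetrization, the extension and the patching. We do not know of an earlier use of this formula, but its ingredients have precedents. Summing over the morphisms with a given target is standard for proper groupoids, see for example \cite[Section 6]{Tu}. Taking one copy of the obstruction space for every group element, as in the local stabilizations of \cite{MW}, is the closest antecedent of our labels. The application of Sard's theorem is the classical parametric transversality argument, which \cite{HWZ2,HWZ3} also use.

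\subsection{The Main Results}

Let $p:W\to Z$ be a strong polyfold bundle, possibly with boundary with corners, where $Z$ is modeled on separable Hilbert spaces. Let $f$ be a Fredholm section of $p$ which is {\bf proper}, meaning that $S(f)=f^{-1}(0)$ is compact. Let $N$ be an auxiliary norm; as in \cite{HWZ3}, this presupposes reflexive fibers. If $U$ is an open neighborhood of $S(f)$, then $(N,U)$ {\bf controls compactness} if every sequence $z_k\in\overline U$ with $\liminf N(f(z_k))\le1$ has a convergent subsequence. We call an $\ssc^+$-multisection $\lambda$ {\bf admissible} for such a pair if it is supported in $U$ and $N(\lambda)<1$ at every point. Its {\bf solution set} is
$$
S(f,\lambda)=\{z\in Z\mid \lambda(f(z))>0\},
$$
with the weight function $\lambda\circ f$.

\begin{thm}[Perturbation]\label{main}
Assume that $(N,U)$ controls compactness and that $\lambda$ is admissible. Let $U'\subset U$ be an open set containing all solutions at which $(f,\lambda)$ fails to be in general position, for instance $U'=U$. Then for every $\varepsilon>0$ there is an $\ssc^+$-multisection $\tau$, supported in $U'$ and with $N(\tau)<\varepsilon$, such that $\lambda\oplus\tau$ is admissible and $(f,\lambda\oplus\tau)$ is in general position. The set $S(f,\lambda\oplus\tau)$, with the weight function $(\lambda\oplus\tau)\circ f$, is a compact branched suborbifold with boundary with corners. An orientation of $f$ induces a natural orientation on it.
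\end{thm}

Theorem 1.2 of \cite{HWZ3} is the case $U'=U$ and $N(\lambda)<\frac12$. The invariants of \cite[Theorems 1.3 and 1.4]{HWZ3} follow by the usual cobordism argument, which we include for completeness.

\begin{thm}[Invariants]\label{inv}
If $f$ is oriented, there is a linear map $\Psi_f:H^*_{dR}(Z,\partial Z)\to\R$ such that
$$
\Psi_f([\omega,\theta])=\int_{S(f,\lambda)}\omega-\int_{\partial S(f,\lambda)}\theta
$$
whenever $(f,\lambda)$ is in general position and $\lambda$ is admissible for some pair controlling compactness. The integrals are taken with the weights $\lambda\circ f$. The map $\Psi_f$ does not change under oriented proper homotopies of $f$.
\end{thm}

If $\partial Z=\emptyset$, the second integral is absent and general position just means transversality.

\subsection{Sketch of the Construction}

Let $K$ be a set of objects from which at most $n$ morphisms lead to any given object $y$. A section supported in $K$ can be made invariant by adding up, at every $y$, its translates along these morphisms. The terms may cancel, and this is why invariant sections do not suffice for transversality. We therefore take $n$ independent sections and use \emph{a different one for each morphism}. There is no invariant way to decide which morphism gets which section, so we allow all ways with equal weights. The result is an invariant multisection. Over a point of $K$, each of its branches contains one term coming from the identity morphism, and this term can be varied independently of all the others. Hence cokernels can be filled as if there were no symmetries.

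\section{Ep-Groupoids and Multisections}

In this section we fix the notation and construct the perturbations.

\subsection{Basic Definitions}

We choose a model $E\to X$ of $p$, that is, a strong bundle over an ep-groupoid with object space $X$, morphism space ${\bf X}$ and orbit space $|X|=Z$. These three spaces are second countable and metrizable, and the projection $\pi:X\to Z$ is open. The source and target maps $s,t:{\bf X}\to X$ are local sc-diffeomorphisms. We call a closed set $K\subset X$ {\bf proper} if $t:s^{-1}(K)\to X$ is a proper map. By the definition of an ep-groupoid, every object has a proper neighborhood.

A morphism $g:x\to y$ acts by a linear isomorphism $E_x\to E_y$, $e\mapsto g\cdot e$, and this action is a strong bundle map. We use the same letters for $f$, $N$, $\lambda$ and for their representatives in the model. The auxiliary norm $N$ is continuous on $E_{0,1}$, invariant under morphisms, and a norm on each fiber. We put $N=\infty$ outside $E_{0,1}$.

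\begin{defn}\label{defmulti}
An {\bf $\ssc^+$-multisection} is a function $\lambda:E\to\Q^+$ which is invariant under morphisms and has the following local form. Every object has an open neighborhood $O$ with finitely many $\ssc^+$-sections $a_i$ over $O$ and positive rational weights $\sigma_i$ of sum $1$, such that
$$
\lambda|E_y=\sum_i\sigma_i\,\delta_{a_i(y)}\qquad\text{for } y\in O.
$$
The family $(a_i,\sigma_i)$ is a {\bf local section structure}.
\end{defn}

The {\bf support} of $\lambda$ is the closure of the set of all $y$ with $\lambda|E_y\ne\delta_0$. The function $N(\lambda)(y)=\max_iN(a_i(y))$ is continuous and invariant. If $\tau$ has the local section structure $(b_j,\sigma_j')$, then $\lambda\oplus\tau$ is the multisection with the structure $(a_i+b_j,\sigma_i\sigma'_j)$.

\begin{defn}\label{defbranched}
An invariant function $\Theta:X\to\Q^+$ defines a {\bf branched suborbifold} $\pi(\{\Theta>0\})$ with weight function $\Theta$ if every point of $\{\Theta>0\}$ is smooth and has an open neighborhood $O$ on which $\Theta$ is a finite sum $\sum_i\sigma_i{\bf 1}_{M_i}$. Here the $\sigma_i$ are positive rational numbers, and the {\bf branches} $M_i$ are submanifolds of one finite dimension, in good position to the boundary, whose inclusions into $O$ are proper.
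\end{defn}

An {\bf orientation} is given by orientations of the local branches such that the weighted collection of oriented tangent spaces at each point is well defined and is preserved by morphisms. Branches are counted individually here, as in \cite[Chapter 9]{Book}.

In \cite{HWZ3} the neighborhoods in both definitions are also required to carry the natural representation of the isotropy group. This can always be arranged by shrinking them, see Appendix \ref{nat}, and it plays no part in the argument.

\subsection{Sets with Finitely Many Sheets}

For $K\subset X$ and $y\in X$, let
$$
A_K(y)=\{g\in{\bf X}\mid s(g)\in K,\ t(g)=y\}.
$$
A morphism $h:y\to y'$ induces the bijection $g\mapsto h\circ g$ from $A_K(y)$ to $A_K(y')$. We call $K$ {\bf $n$-sheeted} if it is proper and $\sharp A_K(y)\le n$ for all $y\in X$.

\begin{lem}\label{sheets}
\mbox{}
\begin{itemize}
\item[(1)] Let $K$ be proper and $x\in X$. Then $A_K(x)$ is a finite set $\{g_1,\dots,g_k\}$. Over an open neighborhood $O$ of $x$ there are sc-smooth sections $\gamma_1,\dots,\gamma_k$ of $t$ with disjoint images, such that $\gamma_l(x)=g_l$ and
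$$
A_K(y)\subset\{\gamma_1(y),\dots,\gamma_k(y)\}\qquad\text{for }y\in O.
$$
\item[(2)] Let $B$ be a compact subset of an open set $U'\subset Z$. Then for some $n\geq 1$ there is an $n$-sheeted set $K\subset\pi^{-1}(U')$ with $B\subset\pi(\inte K)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The set $A_K(x)$ is compact and discrete. Choose disjoint open neighborhoods ${\bf O}_l$ of its points on which $t$ is an sc-diffeomorphism onto an open set. A proper map into a metrizable space is closed, so
$$
O=\Bigl(\bigcap_l t({\bf O}_l)\Bigr)\setminus t\Bigl(s^{-1}(K)\setminus\bigcup_l{\bf O}_l\Bigr)
$$
is an open neighborhood of $x$. Take $\gamma_l=(t|{\bf O}_l)^{-1}$.

(2) Let $x\in\pi^{-1}(B)$. Apply (1) to a proper neighborhood $K_0$ of $x$, and choose a closed neighborhood $K_x$ of $x$ inside $K_0\cap O\cap\pi^{-1}(U')$. The function $\sharp A_{K_x}$ is constant on orbits, is at most $k$ on $K_x$, and vanishes on the orbits which miss $K_x$. Hence $K_x$ is $k$-sheeted. Finitely many of the open sets $\pi(\inte K_x)$ cover $B$. Let $K$ be the union of the corresponding sets $K_x$, and let $n$ be at least the sum of their numbers $k$.
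\end{proof}

\subsection{Multisections from Labelings}

Let $K$ be $n$-sheeted. Denote by ${\mathcal V}$ the vector space of those $\ssc^+$-sections $u$ over the object space $X$ which vanish outside $K$ and for which $N\circ u$ is bounded. No compatibility with morphisms is required. On ${\mathcal V}^n$ we use the norm $\|v\|=\sum_j\sup_XN(v_j)$.

A {\bf labeling} at $y\in X$ is an injective map $\xi:A_K(y)\to\{1,\dots,n\}$. The set $\mathcal L(y)$ of labelings is finite and nonempty. For $v\in{\mathcal V}^n$ and $e\in E_y$ we define
\begin{equation}\label{formula}
\tau_v(e)=\frac1{\sharp\mathcal L(y)}\cdot\sharp\Bigl\{\xi\in\mathcal L(y)\Bigm| \sum_{g\in A_K(y)}g\cdot v_{\xi(g)}(s(g))=e\Bigr\}.
\end{equation}

\begin{prop}\label{construction}
The function $\tau_v$ is an $\ssc^+$-multisection with support in $\pi(K)$ and with $N(\tau_v)\le\|v\|$. Around any $x\in X$, in the notation of Lemma \ref{sheets}(1), it has the local section structure
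\begin{equation}\label{branch}
b^v_\xi(y)=\sum_{l=1}^k\gamma_l(y)\cdot v_{\xi(l)}\bigl(s(\gamma_l(y))\bigr),\qquad y\in O,
\end{equation}
where $\xi$ runs over the injections $\{1,\dots,k\}\to\{1,\dots,n\}$ and all weights are equal. If $x\in K$ and $V$ is a subspace of ${\mathcal V}$, then for every $\xi$,
\begin{equation}\label{span}
\{b^v_\xi(x)\mid v\in V^n\}\supset\{u(x)\mid u\in V\}.
\end{equation}
\end{prop}

\begin{proof}
Composition with a morphism $h:y\to y'$ identifies $\mathcal L(y)$ with $\mathcal L(y')$ and applies $h$ to each sum in \eqref{formula}. So $\tau_v$ is invariant.

The sections \eqref{branch} are of class $\ssc^+$ because the action is a strong bundle map. Fix $y\in O$. A term with $\gamma_l(y)\notin A_K(y)$ vanishes, so $b_\xi^v(y)$ is the sum in \eqref{formula} for the restriction of $\xi$ to the indices with $\gamma_l(y)\in A_K(y)$. Since $k\le n$, all labelings at $y$ arise as such restrictions, and they do so equally often. Hence \eqref{branch} is a local section structure for $\tau_v$.

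Each $v_j$ occurs at most once in a sum, which gives the bound on $N(\tau_v)$. Outside the closed set $t(s^{-1}(K))=\pi^{-1}(\pi(K))$ the sums in \eqref{formula} are empty. Finally, if $x\in K$, then $g_l=1_x$ for some $l$. Given $u\in V$, put $v_{\xi(l)}=u$ and let the other entries of $v$ be zero. As $\xi$ is injective, $b_\xi^v(x)=u(x)$.
\end{proof}

\section{Global Fredholm Theory}

We recall the local theory, describe the solution sets in general position, and then prove the two theorems.

\subsection{Fredholm Sections over M-Polyfolds}

Morphisms are ignored in this subsection. A chart around a smooth point $x$ has corner coordinates $c=(c_1,\dots,c_d)$, which are nonnegative and vanish at $x$. Their number $d=d(x)$ is the degeneracy index. Both $d(x)$ and the subspace $T_x^\partial X=\ker Dc(x)\subset T_xX$, which has codimension $d$, are independent of the chart. We call a smooth zero $x$ of a section $H$ {\bf regular} if its linearization satisfies
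$$
H'(x)(T^\partial_xX)=E_x.
$$
Equivalently, $H'(x)$ is onto and $\ker H'(x)+T_x^\partial X=T_xX$. This is the general position condition of \cite{HWZ2,HWZ3}.

\begin{thm}[Local theory]\label{local}
Let $f$ be a Fredholm section over an M-polyfold $X$, let $a$ be an $\ssc^+$-section, and put $H=f-a$.
\begin{itemize}
\item[(1)] Every zero $x$ of $H$ is smooth, and $H'(x)$ is a Fredholm operator whose index depends only on $f$ and $x$. The pull-backs of $f$ to $\R^m\times X$ and to $[0,1]\times X$ are Fredholm sections.
\item[(2)] Near a regular zero $x$, the zero set of $H$ is a finite dimensional submanifold $M$ in good position. The corner coordinates of a suitable chart of $X$ at $x$ restrict to the corner coordinates of a chart of $M$. At every $y\in M$ the operator $H'(y)$ is onto, with kernel $T_yM$.
\item[(3)] An orientation of $f$ orients the determinant lines of all its linearizations. The resulting orientations of the spaces $T_yM=\ker H'(y)$ form an orientation of $M$.
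\end{itemize}
\end{thm}

Parts (1) and (2) are the stability theorem and the implicit function theorem of \cite[Sections 3 and 4]{HWZ2}. We use them in the form without a shift of levels given in \cite[Chapter 3]{Book}, see also \cite[Section 3.6]{Basic}. At a regular zero the kernel has a complement on which $c$ vanishes. It is therefore in good position, and writing $M$ as a graph over the kernel along this complement gives the statement about corner coordinates. For (3) see \cite[Chapter 6]{Book}.

Two facts can be read off from the chart in (2). First, the regular zeros form an open subset of $H^{-1}(0)$. Second, the regular zeros of a fixed degeneracy index form a manifold without boundary, with the tangent spaces $\ker H'(y)\cap T_y^\partial X$. We call these manifolds the {\bf strata}.

\subsection{Compactness}

\begin{lem}\label{compact}
If $(N,U)$ controls compactness, there is a compact set $C\subset Z$ such that $S(f,\lambda)$ is a closed subset of $C$ whenever $\lambda$ is supported in $U$ and $N(\lambda)\le1$.
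\end{lem}

\begin{proof}
The closure $C$ of $\{z\in U\mid N(f(z))\le1\}$ is compact. A solution outside $U$ would lie in $S(f)\subset U$, so all solutions lie in $U$. At a solution we have $N(f(z))\le N(\lambda)(z)\le1$. Locally on $X$ the solution set is the finite union of the closed sets $\{f=a_i\}$.
\end{proof}

\subsection{General Position and the Solution Set}

Let $x\in X$ be a solution of $(f,\lambda)$ and let $(a_i,\sigma_i)$ be a local section structure near $x$. Put
$$
I_x=\{i\mid a_i(x)=f(x)\},\qquad L_i=(f-a_i)'(x)\quad\text{for } i\in I_x.
$$
The next lemma is known, see \cite[Section 4.3]{HWZ3} and, with the weights, \cite[Section 15.1]{Book}. We keep the idea of differentiating in a generic direction, and shorten the argument by treating $\lambda$ as a measure on each fiber.

\begin{lem}\label{lin}
The formal sum $\sum_{i\in I_x}\sigma_i[L_i]$ does not depend on the local section structure.
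\end{lem}

\begin{proof}
Work in a strong bundle chart, so that the base is locally the image of an sc-smooth retraction $r$ and sections are maps into a fixed Banach space. Let $h\in T_xX$ be a smooth vector whose corner coordinates are positive. Such vectors are dense in a nonempty open subset of $T_xX$. The curve $y(\rho)=r(x+\rho h)$, defined for small $\rho\ge0$, starts at $x$ with velocity $h$. For $\rho>0$ the measure
$$
\sum_i\sigma_i\,\delta_{(f-a_i)(y(\rho))/\rho}
$$
is determined by $f$ and $\lambda$. As $\rho\to0$, its $i$-th atom tends to $L_ih$ if $i\in I_x$, and leaves every bounded set otherwise. So any two structures give the same measure $\sum_{i\in I_x}\sigma_i\delta_{L_ih}$. Only finitely many operators occur in the two structures, and two different operators agree only on a nowhere dense subspace. We can therefore choose $h$ so that different operators take different values on $h$, and the claim follows.
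\end{proof}

The pair $(f,\lambda)$ is in {\bf general position at $x$} if $L_i(T_x^\partial X)=E_x$ for all $i\in I_x$. A morphism extends to a local sc-diffeomorphism, covered by a strong bundle isomorphism which preserves $f$ and $\lambda$. It thus transports local section structures, and by Lemma \ref{lin} it carries the formal sum at its source to the one at its target. In particular, the solutions at which general position fails form a well defined subset
$$
B(f,\lambda)\subset S(f,\lambda).
$$
The pair is in {\bf general position} if this set is empty. The next statement does not require $f$ to be proper.

\begin{prop}\label{solution}
The set $B(f,\lambda)$ is closed in $Z$. If it is empty, then $\lambda\circ f$ defines a branched suborbifold with boundary with corners, which is naturally oriented if $f$ is oriented.
\end{prop}

\begin{proof}
Over the domain of a local section structure, $\pi^{-1}(B(f,\lambda))$ is the union over $i$ of the sets of non-regular zeros of $f-a_i$. These are closed by Theorem \ref{local}(2).

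Suppose that $B(f,\lambda)=\emptyset$, and let $x$ be a solution. On a small neighborhood $O$ of $x$, the sections $f-a_i$ with $i\notin I_x$ have no zeros. For $i\in I_x$ the zero set $M_i$ is a submanifold in good position, of dimension $\operatorname{ind}L_i$, which is independent of $i$. It is closed in $O$, so its inclusion is proper. On $O$ we have $\lambda\circ f=\sum_{i\in I_x}\sigma_i{\bf 1}_{M_i}$, as required.

If $f$ is oriented, Theorem \ref{local}(3) orients every $M_i$, and the oriented space $T_xM_i$ is determined by $L_i$. By Lemma \ref{lin} the weighted collection of these spaces is well defined. Morphisms preserve it, since they preserve the formal sum and the orientation of $f$.
\end{proof}

\subsection{The Perturbation Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The set $B=B(f,\lambda)$ is compact by Lemma \ref{compact} and Proposition \ref{solution}. Decreasing $\varepsilon$ and shrinking $U'$ around $B$, we may assume that $N(\lambda)<1-\varepsilon$ on $U'$. Choose $K$ and $n$ by Lemma \ref{sheets}(2). By Proposition \ref{construction}, if $\|v\|<\varepsilon$, then $\tau_v$ is supported in $U'$, it satisfies $N(\tau_v)<\varepsilon$, and $\lambda\oplus\tau_v$ is admissible. It remains to find one such $v$ for which $(f,\lambda\oplus\tau_v)$ is in general position. The other assertions then follow from Lemma \ref{compact} and Proposition \ref{solution}.

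Let $V\subset{\mathcal V}$ be a finite dimensional subspace. The sections \eqref{branch} are linear in $v$, so the family $(\lambda\oplus\tau_v)_{v\in V^n}$ is a single $\ssc^+$-multisection over the ep-groupoid $V^n\times X$. Together with the pull-back of $f$, it gives the local equations
\begin{equation}\label{universal}
H_{i,\xi}(v,y):=f(y)-a_i(y)-b_\xi^v(y)=0.
\end{equation}
Let $B_V\subset V^n\times Z$ be the set of solutions at which this pair is not in general position. It is closed by Proposition \ref{solution}.

\medskip
\noindent{\bf Step 1. For a suitable $V$, the set $B_V$ has no point with $v=0$.}
Put $B_V^0=\{z\mid (0,z)\in B_V\}$. The point $(0,x)$ solves \eqref{universal} exactly when $i\in I_x$, and then
$$
H_{i,\xi}'(0,x)(w,h)=L_ih-b_\xi^w(x),\qquad (w,h)\in V^n\oplus T_xX.
$$
Hence $B^0_V$ is a closed subset of $B$ which decreases as $V$ increases.

Let $z\in B$, and write $z=\pi(x)$ with $x\in\inte K$. The finitely many spaces $L_i(T_x^\partial X)$ are closed and of finite codimension in $E_x$. Since smooth vectors are dense in $E_x$, finitely many of them span $E_x$ modulo each of these spaces. By Lemma \ref{bump} these vectors are the values at $x$ of sections in ${\mathcal V}$. If $V$ contains these sections, then \eqref{span} shows that $z\notin B^0_V$.

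Thus the compact sets $B_V^0$ have empty intersection, and so do finitely many of them. We fix $V$ to be the sum of the corresponding subspaces. Then $B_V^0=\emptyset$.

\medskip
\noindent{\bf Step 2. The set $B_V$ has no point with $v$ small.}
By Lemma \ref{compact}, the part of $B_V$ with $\|v\|\le\varepsilon/2$ is compact. Its projection to $V^n$ misses $0$, and therefore misses an open ball $D$ around $0$ of radius less than $\varepsilon/2$. So all zeros $(v,y)$ of the sections \eqref{universal} with $v\in D$ are regular.

\medskip
\noindent{\bf Step 3. Almost every $v\in D$ gives general position.}
Cover $X$ by countably many open sets $O$ on which \eqref{universal} is defined. The zero sets of the $H_{i,\xi}$ in the sets $D\times O$ have countably many strata altogether. By Sard's theorem, almost every $v\in D$ is a regular value of the projections of all these strata to $D$. Fix such a $v$, let $H=H_{i,\xi}$ vanish at $(v,y)$, and let $e\in E_y$. By Step 2,
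$$
e=H'(v,y)(w,h)\qquad\text{for some } w\in V^n,\ h\in T_y^\partial X.
$$
By the choice of $v$, the stratum through $(v,y)$ has a tangent vector $(w,h')$ with the same $w$. This means that $h'\in T_y^\partial X$ and $H'(v,y)(w,h')=0$. Subtracting, we obtain
$$
e=H'(v,y)(0,h-h')=(f-a_i-b_\xi^v)'(y)(h-h').
$$
Hence $y$ is a regular zero of $f-a_i-b^v_\xi$, and $\tau=\tau_v$ has the required properties.
\end{proof}

\subsection{Invariants}

For Theorem \ref{inv} we need two further results, which were not used above.

The first is local compactness \cite[Theorem 5.9]{HWZ2}. Every zero of $f$ in $X$ has an open neighborhood in which each sequence with $\liminf N(f(x_k))\le1$ has a subsequence converging in $X$. The images in $Z$ of finitely many such neighborhoods cover $S(f)$. If $U$ is an open neighborhood of $S(f)$ whose closure lies in their union, then $(N,U)$ controls compactness. Together with Lemma \ref{compact}, this is Theorem 1.1 of \cite{HWZ3}.

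The second is the integration theory of \cite{Int}, see also \cite[Chapter 9]{Book}. It provides invariant sc-smooth partitions of unity, and linear integrals over a compact oriented branched suborbifold and over its boundary. For a form supported in $\pi(O)$, with $O$ as in Definition \ref{defbranched}, these integrals are $\kappa\sum_i\sigma_i\int_{M_i}$ and $\kappa\sum_i\sigma_i\int_{\partial M_i}$. The constant $\kappa$ depends only on the action of the isotropy group on $O$.

Recall that $H^*_{dR}(Z,\partial Z)$ is the cohomology of the pairs $\eta=(\omega,\theta)$ with the differential $d\eta=(d\omega,\omega|_{\partial Z}-d\theta)$. Here $\theta$ consists of forms on the local faces which agree on their intersections.

\begin{proof}[Proof of Theorem \ref{inv}]
For a compact oriented solution set $S$ in general position, put $I(S,\eta)=\int_S\omega-\int_{\partial S}\theta$. A partition of unity and Stokes' formula on each branch and on its faces give $I(S,d\eta)=0$. Indeed, each corner of codimension two occurs twice, with opposite orientations.

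Next consider an oriented problem over $[0,1]\times Z$. Over either end of the interval, general position is equivalent to general position of the restricted problem, because $T^\partial$ equals $0\oplus T^\partial_xX$ there. Suppose that the solution set $M$ is compact and in general position. With the usual orientation convention, its boundary consists of the ends $S_1$ and $-S_0$ and of a part $\partial'M$ in $[0,1]\times\partial Z$. The same localization gives, for every pair $\eta$ of forms on $[0,1]\times Z$ and $[0,1]\times\partial Z$,
\begin{equation}\label{stokes}
I(S_1,\eta)-I(S_0,\eta)=\int_Md\omega-\int_{\partial'M}(\omega-d\theta).
\end{equation}
The right-hand side vanishes if $\eta$ is the pull-back of a closed pair on $Z$.

Let $(N,U)$ control compactness. Theorem \ref{main}, applied to the trivial multisection, yields an admissible $\lambda$ in general position. We define $\Psi_f([\eta])=I(S(f,\lambda),\eta)$.

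Let $\lambda_0,\lambda_1$ be two such choices. Take a smooth $\chi:[0,1]\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[\frac13,1]$. Over $\{\rho\}\times Z$, multiply the local sections of $\lambda_0$ by $\chi(\rho)$ if $\rho\le\frac12$, and those of $\lambda_1$ by $\chi(1-\rho)$ if $\rho\ge\frac12$. This defines a multisection over $[0,1]\times Z$ which is admissible for $(N,[0,1]\times U)$ and is in general position over both ends. Apply Theorem \ref{main} with $U'=(0,1)\times U$. The ends are not changed, so \eqref{stokes} shows that $\lambda_0$ and $\lambda_1$ give the same value.

If $(N_0,U_0)$ and $(N_1,U_1)$ control compactness, so does $(N_0+N_1,U_0\cap U_1)$. A multisection admissible for the last pair is admissible for the other two. Hence $\Psi_f$ is independent of the pair.

Finally, an oriented proper homotopy is an oriented proper Fredholm section over $[0,1]\times Z$. Choose for it a pair controlling compactness and an admissible multisection in general position. Their restrictions to the ends have the same properties, so \eqref{stokes} gives $\Psi_{f_0}=\Psi_{f_1}$.
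\end{proof}

\section{Appendix}

We supply the proofs of two standard facts, both of which also appear in \cite{HWZ3}.

\subsection{Sections with a Prescribed Value}

This is the only point at which the proof of Theorem \ref{main} uses Hilbert spaces.

\begin{lem}\label{bump}
Let $x\in X$ be smooth, let $O$ be a neighborhood of $x$, and let $e\in E_x$ be smooth. There is an $\ssc^+$-section $u$ over the object space which vanishes outside $O$, such that $u(x)=e$ and $N\circ u$ is bounded.
\end{lem}

\begin{proof}
In a strong bundle chart the fiber over $y$ is the image of a projection $\Pi_y$. Since $e$ is smooth, $y\mapsto\Pi_ye$ is an $\ssc^+$-section by the definition of a strong bundle. Choose a closed neighborhood $Q\subset O$ of $x$ in $X$ which lies in the chart and on which $N(\Pi_ye)$ is bounded. Let $\beta:\R\to[0,1]$ be smooth with $\beta(0)=1$. The square of the Hilbert norm of level $0$ is classically smooth on every level, so $\beta(\|y-x\|_0^2)$ is sc-smooth. If the support of $\beta$ is small, this function vanishes outside $Q$. Extend $u(y)=\beta(\|y-x\|_0^2)\,\Pi_ye$ by zero.
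\end{proof}

\subsection{Invariant Neighborhoods}\label{nat}

We check that every neighborhood of an object $x$ contains one which carries the natural representation of the isotropy group $G_x$. By Lemma \ref{sheets}(1), the orbit of $x$ meets a proper neighborhood $K$ of $x$ in a finite set. After shrinking $K$ we thus have $A_K(x)=G_x$, and the lemma gives sections $\gamma_g$ for $g\in G_x$. Put
$$
\Gamma(g,y)=\gamma_{g^{-1}}(y)^{-1},\qquad \varphi_g(y)=t(\Gamma(g,y)).
$$
Each $\varphi_g$ is a local sc-diffeomorphism fixing $x$. For $y$ near $x$ we have $\Gamma(g,\varphi_h(y))\circ\Gamma(h,y)=\Gamma(gh,y)$, since both sides are local sections of $s$ through $gh$. So for every sufficiently small open neighborhood $O'$ of $x$, the maps $\varphi_g$ define an action of $G_x$ on $\bigcap_g\varphi_g(O')\subset O'$. By Lemma \ref{sheets}(1), every morphism from a point $y$ of this set to a point of this set equals $\Gamma(g,y)$ for exactly one $g$. These are the defining properties of the natural representation.

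\end{document}
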